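\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ztwo}{\mathbb{Z}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bone}{\mathsf{B}_1}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}

\title{Minimum Homology Basis by a Random Vertex Order\\ and a Greedy Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
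We consider the problem of computing a lightest basis for the first homology
group, over $\ztwo$, of a simplicial complex with $N$ simplices, $m$ weighted
edges and first Betti number $g$. Dhar, Natarajan and Rathod gave Monte Carlo
algorithms with running times $\tilde O(m^\omega)$, $O(Nm^{\omega-1})$ and
$\tilde O(N^2g+Nmg^2+mg^3)$, where $\omega$ is the matrix multiplication
exponent. Their proofs build on the enumeration of tight cycles and on earlier
algorithms for sparse rank profiles and minimum cycle bases.

We give a short proof of all three bounds that uses none of these results. We
order the vertices at random, keep a fundamental cycle of a shortest path tree
only if the root precedes all other vertices on its two tree paths, and run the
greedy algorithm on the cycles that remain. The resulting running times,
$O(m^\omega)$ and $\tilde O(N^2(g+1))$, are slightly better than the original
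ones.
\end{abstract}

\section{Introduction}

A minimum homology basis describes the one-dimensional holes of a weighted
simplicial complex by cycles that are as light as possible. Such bases are used
to locate tunnels and handles in geometric data. For a complex without
triangles the notion reduces to that of a minimum cycle basis of a graph, whose
history and applications are surveyed in~\cite{Survey}.

Both problems can be solved in two steps: list some candidate cycles, and select
an independent subset greedily. To do this in matrix multiplication time, one
needs candidates with few edges in total and a fast independence test. Dhar,
Natarajan and Rathod~\cite{DNR}, extending~\cite{Rathod}, obtain these from the
work of Amaldi et al.~\cite{Amaldi} and of Storjohann and Yang~\cite{SY14,SY15}.
In this paper we show that each step has a short direct solution.

\paragraph{Outline and Contributions}
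Section~\ref{sec:back} fixes notation and reviews earlier work. In
Section~\ref{sec:list} we obtain the candidates from a random vertex order, and
in Section~\ref{sec:scan} we implement the greedy selection.
Section~\ref{sec:main} combines the two into the main result,
Theorem~\ref{thm:main}: a minimum homology basis can be found with high
probability in $O(m^\omega)$ time. The only subroutines are sorting, Dijkstra's
algorithm, and multiplication and Gaussian elimination of dense matrices. In
Section~\ref{sec:sensitive} the same argument, together with a sparse linear
system solver, gives the bound $\tilde O(N^2(g+1))$. Section~\ref{sec:compare}
checks that these results imply the bounds of~\cite{DNR}, including their
failure probabilities.

\section{Background and Preliminaries}\label{sec:back}

\subsection{Cycle Basis}

Let $G$ be a connected simple graph with $n$ vertices, $m$ edges and
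non-negative edge weights $w$. We identify sets of edges with column vectors in
$\ztwo^m$. A \emph{cycle} is a set of edges in which all degrees are even; it is
\emph{elementary} if it is connected and $2$-regular. Every cycle is an
edge-disjoint union of elementary cycles. The \emph{weight} of a cycle is the
total weight of its edges, and its \emph{length} is their number. The cycles
form a vector space of dimension $\nu=m-n+1$, and a \emph{minimum cycle basis}
is a basis of least total weight. We assume $\nu\ge1$, as otherwise there is
nothing to compute. Adding or comparing weights, and drawing a random integer
from a range of size at most $n$, take unit time.

Horton~\cite{Horton} showed that the fundamental cycles of $n$ shortest path
trees, one for each root, contain a minimum cycle basis. Their total length can
be of order $n^2m$. Amaldi et al.~\cite{Amaldi} break ties between shortest
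paths consistently and extract the \emph{tight} (or isometric) cycles, whose
total length is at most $n\nu$. Their $O(m^\omega)$ algorithm locates each basis
element by a randomized binary search among these cycles, guided by the support
vectors of de Pina~\cite{dePina} as maintained by Kavitha et al.~\cite{KMMP}.

\subsection{Matrix operations}

All matrices are over $\ztwo$. We fix $2<\omega<3$ such that two $k\times k$
matrices can be multiplied in $O(k^\omega)$ time. (The value $\omega=2$ would
only add logarithmic factors.) The notation $\tilde O$ hides polylogarithmic
factors. We use fast Gaussian elimination in the following form.

\begin{theorem}[Ibarra, Moran and Hui~\cite{IMH}]\label{thm:gauss}
Given a $p\times q$ matrix with $p\ge q$, a deterministic $O(pq^{\omega-1})$
time algorithm splits its rows into a matrix $\bM_1$ with $q$ rows and a matrix
$\bM_2$ with $p-q$ rows, and finds $\bQ$ with $\bM_2=\bQ\bM_1$.
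\end{theorem}

Here $\bM_1$ is a basis chosen among the rows, padded with other rows if the
rank is less than $q$. The next result, also used in~\cite{DNR}, is needed only
in Section~\ref{sec:sensitive}.

\begin{theorem}[Wiedemann~\cite{Wiedemann}]\label{thm:wied}
Given a solvable linear system over $\ztwo$ with at most $d$ equations, at most
$d$ unknowns and $z$ nonzero coefficients, a randomized $\tilde O(d(d+z))$ time
algorithm finds a solution with probability at least $1/2$.
\end{theorem}

\subsection{Homology}

Let $K$ be a simplicial complex with $N$ simplices and $1$-skeleton $G$. Only
its vertices, edges and triangles will be read. The matrix $\partial_2$ has one
column for each triangle, namely the set of its three edges. Its column space
$\Bone$ is the space of \emph{boundaries}. The quotient of the cycle space by
$\Bone$ is the homology group $\mathsf H_1(K)$, of dimension $g$. A
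\emph{homology basis} is a set of $g$ cycles that are independent modulo
$\Bone$. It is \emph{minimum} if its total weight is least possible.

Erickson and Whittlesey~\cite{EW} computed minimum homology bases of surfaces
greedily. For general complexes, deterministic algorithms were given by Busaryev
et al.~\cite{Busaryev}, with running time $O(N^\omega+N^2g^{\omega-1})$, and by
Dey, Li and Wang~\cite{DLW}, with running time $O(N^\omega+N^2g)$.

\subsection{The greedy algorithm}

Let $\cA$ be a list of vectors and $U$ a subspace of $\ztwo^m$. The
\emph{earliest basis modulo $U$}, written $\cE_U(\cA)$, is the sublist of those
entries that are not in the span of $U$ and the preceding entries. Call a list
of cycles \emph{complete} if, for every $\lambda$, its members of weight at most
$\lambda$ span all cycles of weight at most $\lambda$. The following is the
usual argument for the greedy algorithm on a matroid.

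\begin{lemma}\label{lem:greedy}
If $\cL$ is complete and sorted by weight, then $\cE_{\Bone}(\cL)$ is a minimum
homology basis.
\end{lemma}
\begin{proof}
The selected cycles $Z_1,Z_2,\dots$ are independent modulo $\Bone$. By
completeness, those of weight at most $\lambda$ span, modulo $\Bone$, all cycles
of weight at most $\lambda$. In particular they form a homology basis. Let
$Y_1,\dots,Y_g$ be any homology basis, sorted by weight. Taking $\lambda=w(Y_j)$
shows that at least $j$ selected cycles have weight at most $w(Y_j)$. Hence
$w(Z_j)\le w(Y_j)$ for every $j$.
\end{proof}

\begin{remark}
A minimum cycle basis is complete: if the expansion of a cycle $Z$ used a basis
element heavier than $Z$, we could exchange the two and get a lighter basis. So
greedy selection from any minimum cycle basis yields a minimum homology basis.
This is the structural result \cite[Theorem~9]{DNR}. We will not need it.
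\end{remark}

\section{Candidate cycles from a random vertex order}\label{sec:list}

For a closed walk $W$, let $w(W)$ be its weight counted with multiplicity, and
let $\overline W$ be the cycle formed by the edges that it traverses an odd
number of times. Then $w(\overline W)\le w(W)$.

For each vertex $v$, fix an arbitrary shortest path tree $T_v$ rooted at $v$,
and let $P_v(x)$ be its path from $v$ to $x$. For an edge $e=xy$, let $W(v,e)$
be the closed walk that follows $P_v(x)$, crosses $e$, and returns along
$P_v(y)$. Put
\[
C(v,e)=\overline{W(v,e)}=P_v(x)+e+P_v(y).
\]
This is zero if $e\in T_v$, and an elementary cycle otherwise. Given a linear
order on the vertices, we define the list
\[
\cL=\bigl(\,C(v,e)\;:\;e\notin T_v\text{ and $v$ is the smallest vertex of }
W(v,e)\,\bigr).
\]

The cycles $C(v,e)$ are Horton's, and the idea of generating a cycle only from
its extreme vertex in a fixed order is due to Vismara~\cite{Vismara}. Our
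observation is that a \emph{random} order achieves the length bound of Amaldi et
al.~\cite{Amaldi}. The calculation is a probabilistic counterpart of their
counting argument, and resembles the analysis of Cohen's least-element
lists~\cite{Cohen}.

\begin{lemma}\label{lem:list}
The list $\cL$ is complete for every order. For a uniformly random order, its
expected total length is at most $n\nu$.
\end{lemma}
\begin{proof}
Fix $\lambda$, and let $U$ be the span of the members of $\cL$ of weight at most
$\lambda$. Call a closed walk $W$ \emph{bad} if $w(W)\le\lambda$ and
$\overline W\notin U$. Since cycles split into elementary cycles, it suffices to
show that no walk is bad.

Suppose otherwise. Let $v$ be the smallest vertex that lies on any bad walk, and
let $W$ be such a walk, with edges $e_1,\dots,e_\ell$ in order starting from
$v$. The tree paths cancel in pairs in the sum
\[
C(v,e_1)+\dots+C(v,e_\ell)=\overline W,
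\]
so $C(v,e_i)\notin U$ for some $i$. In particular $e_i\notin T_v$. The walk
$W(v,e_i)$ arises from $W$ by replacing the parts before and after $e_i$ with
shortest paths, so it is bad too. By the choice of $v$, its smallest vertex is
$v$. Thus $C(v,e_i)$ is a member of $\cL$ of weight at most $\lambda$, and lies
in $U$, a contradiction.

For the length, consider one of the $n\nu$ pairs $(v,e)$ with $e\notin T_v$. If
$W(v,e)$ has $h$ distinct vertices, then $C(v,e)$ has at most $h$ edges and is
listed with probability $1/h$. So each pair contributes at most $1$ in
expectation.
\end{proof}

\begin{corollary}\label{cor:list}
For every integer $t\ge1$, a complete sorted list of total length at most
$2n\nu$ can be computed in $O(nm(t+\log n))$ time, with failure probability at
most $2^{-t}$.
\end{corollary}
\begin{proof}
Compute the trees with Dijkstra's algorithm, and draw a random order. Traverse
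each $T_v$, marking the vertices $x$ for which $v$ is the smallest vertex of
$P_v(x)$. For each edge $e\notin T_v$ with both ends marked, write down $C(v,e)$
in time proportional to its length, by climbing from the two ends, deeper end
first, until they meet. Abandon the attempt once the total length exceeds
$2n\nu$. An attempt takes $O(nm)$ time and succeeds with probability at least
$1/2$, by Markov's inequality. Make up to $t$ attempts. Computing the trees and
sorting the list take $O(nm\log n)$ time.
\end{proof}

\section{Greedy selection in one scan}\label{sec:scan}

Let $\cA$ be a list of nonzero vectors in $\ztwo^m$, stored sparsely, with
$\nnz(\cA)$ nonzero coordinates in total. For a subspace $U$, let $U^\perp$ be
the space of row vectors that vanish on $U$. A \emph{test matrix for $U$} is a
random matrix $\bS$ whose rows are independent and uniform in $U^\perp$. If
$a\in U$, then $\bS a=0$. If $a\notin U$, then $\bS a$ is uniformly distributed.

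Algorithm~\ref{alg:scan} reads $\cA$ once and selects up to $k$ entries, where
$k$ is a power of two. It starts with $k+t$ test rows, for a fixed integer
$t\ge1$, and uses up one row per selection. Each entry is tested against only
$t+1$ rows; the other rows are updated in batches.

The test is in the style of Freivalds~\cite{Freivalds} (see~\cite{Terao} for a
recent use on spans), and the batching follows the recursion of Kavitha et
al.~\cite{KMMP}. Algorithms with comparable guarantees were given by Storjohann
and Yang~\cite{SY14,SY15} and by Nguyen~\cite{Nguyen}, so the point of
Lemma~\ref{lem:scan} is its short proof.

\begin{algorithm}[ht]
\caption{Greedy selection from a list $\cA$ shared by all calls}\label{alg:scan}
\begin{algorithmic}[1]
\Procedure{Scan}{$k,\bS$}\Comment{$\bS$ has $k+t$ rows}
\If{$k=1$}
  \State Remove entries from the front of $\cA$ until a removed entry $a$ has
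  $\bS a\ne0$.
  \State \Return $a$, or nothing if $\cA$ ran out first.
\EndIf
\State $\bB\gets\Scan(k/2,\text{ the first $k/2+t$ rows of }\bS)$.
  \Comment{selected entries, as columns}
\State Split the rows of $\bS$ into $\bS_1$ ($k/2$ rows) and $\bS_2$, and find
  $\bQ$, so that $\bS_2\bB=\bQ\bS_1\bB$.\label{lin:split}
\State $\bB'\gets\Scan(k/2,\ \bS_2+\bQ\bS_1)$.
\State \Return $[\bB\mid\bB']$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Line~\ref{lin:split} applies Theorem~\ref{thm:gauss} to $\bS\bB$, padded with
zero columns to width $k/2$. So the split and $\bQ$ depend only on the product
$\bS\bB$.

\begin{lemma}\label{lem:scan}
Fix $\cA$ and $U$, and let $r=|\cE_U(\cA)|$. Let $k\le2m$ be a power of two, and
let $\bS$ be a test matrix for $U$ with $k+t$ rows. Then $\Scan(k,\bS)$ returns
the first $\min(k,r)$ entries of $\cE_U(\cA)$, except with probability at most
$\min(k,r)\,2^{-t}$. It runs in $O(t\,\nnz(\cA)+mk^{\omega-1}+tmk)$ time.
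\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$, the only possible error is to discard the
first entry outside $U$. If there is such an entry, this has probability
$2^{-t-1}$.

For $k>1$, let $\bF$ be the correct answer to the first recursive call, let
$\cA'$ be the list that remains after this answer, and let $U'$ be the span of
$U$ and $\bF$. None of these is random, and $\cE_U(\cA)$ consists of $\bF$
followed by $\cE_{U'}(\cA')$. Define $\bS'=\bS_2+\bQ\bS_1$ by executing
Line~\ref{lin:split} with $\bF$ in place of $\bB$.

We claim that $\bS'$ is a test matrix for $U'$. Condition on $\bS\bF$. This
fixes the split and $\bQ$, while the rows of $\bS$ remain independent, each
uniform on a coset of $U'^\perp$. Now condition on $\bS_1$ as well. The rows of
$\bS'$ are then fixed translates of the rows of $\bS_2$, so they too are
independent and uniform on cosets of $U'^\perp$. Each of these cosets is
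$U'^\perp$ itself, because $\bS'$ vanishes on $U$ and on $\bF$. This proves the
claim.

The procedure can err only if the first call errs, or if $\Scan(k/2,\bS')$ errs
on $\cA'$. The correct answers to these two calls have $\min(k,r)$ entries
together, so induction and a union bound give the stated probability.

Each entry of $\cA$ is tested at most once, so the tests cost $O(t\,\nnz(\cA))$.
A call with parameter $j>1$ performs one elimination and two matrix products.
Cutting the factors into $j\times j$ blocks, this takes $O(m(j+t)j^{\omega-2})$
time. There are $k/j$ such calls, and
\[
\sum_{j=2,4,\dots,k} mk\,\bigl(j^{\omega-2}+t\,j^{\omega-3}\bigr)
=O(mk^{\omega-1}+tmk).\qedhere
\]
\end{proof}

\section{An algorithm for minimum homology basis}\label{sec:main}

As in~\cite{DNR}, we work modulo boundaries by placing the columns of
$\partial_2$ ahead of the candidates.

\begin{algorithm}[ht]
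\caption{Minimum homology basis, with parameter $t\ge1$}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\cL$ by Corollary~\ref{cor:list}. Let $\cA$ consist of the
columns of $\partial_2$ followed by $\cL$.
\State Let $k$ be the least power of two with $k\ge m$. Draw a uniform
$(k+t)\times m$ matrix $\bS$.
\State \Return the entries selected by $\Scan(k,\bS)$ that come from $\cL$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} computes a minimum homology basis in $O(m^\omega+tm^2)$
time, with failure probability at most $(\nu+1)2^{-t}$. In particular, for
$t=\lceil2\log_2m\rceil$ it takes $O(m^\omega)$ time and fails with probability
at most $1/m$.
\end{theorem}
\begin{proof}
The computation of $\cL$ fails with probability at most $2^{-t}$. Otherwise
$\cA$ has rank $\nu$, and $\bS$ is a test matrix for the zero subspace. By
Lemma~\ref{lem:scan}, the scan returns $\cE_{\{0\}}(\cA)$ except with
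probability at most $\nu2^{-t}$. The entries of this basis that come from $\cL$
form $\cE_{\Bone}(\cL)$, which is a minimum homology basis by
Lemma~\ref{lem:greedy}.

A nonzero entry of $\partial_2$ is determined by an edge and the opposite vertex
of a triangle, so $\nnz(\cA)\le nm+2n\nu=O(m^2)$. The running time now follows
from Corollary~\ref{cor:list} and Lemma~\ref{lem:scan}.
\end{proof}

\section{A $g$-sensitive algorithm for minimum homology basis}
\label{sec:sensitive}

When $g$ is small, we skip the triangles and start the scan from a test matrix
for $\Bone$. Its rows are drawn by a standard reduction from kernel sampling to
system solving (cf.~\cite{KS}). Choose a uniform row vector $x\in\ztwo^m$, use
Theorem~\ref{thm:wied} to find $y$ with $y\partial_2=x\partial_2$, and output
$x+y$. We check the solver's answer, and abort after $t$ unsuccessful tries.

The solver sees only $x\partial_2$. Given this vector and the solver's random
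choices, $x$ is uniform on a coset of $\Bone^\perp$, and any solution $y$ that
was found is a fixed element of that coset. So $x+y$ is uniform in
$\Bone^\perp$. Drawing one row takes $\tilde O(tN^2)$ time and aborts with
probability at most $2^{-t}$.

\begin{algorithm}[ht]
\caption{Minimum homology basis for small $g$}\label{alg:sensitive}
\begin{algorithmic}[1]
\State Put $t=\lceil4\log_2m\rceil+8$, and compute $\cL$ by
Corollary~\ref{cor:list}.
\For{$k=1,2,4,\dots$}
\State Set $\cA\gets\cL$, and draw a new test matrix $\bS$ for $\Bone$ with
$k+t$ rows.
\State Run $\Scan(k,\bS)$. If it selects fewer than $k$ cycles, \Return them.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sensitive}
Algorithm~\ref{alg:sensitive} computes a minimum homology basis in
$\tilde O(N^2(g+1))$ time, with failure probability at most $1/m$.
\end{theorem}
\begin{proof}
Every test in a scan uses a matrix that vanishes on $\Bone$ and on the cycles
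already selected. So the selected cycles are always independent modulo $\Bone$,
and the loop ends no later than the first round with $k>g$. Hence $k\le2m$
throughout, and the values of $k$ sum to at most $4g+1\le4m$. If no step fails,
the output is $\cE_{\Bone}(\cL)$, a minimum homology basis by
Lemma~\ref{lem:greedy}.

A round fails with probability at most $(k+t)2^{-t}+k2^{-t}\le3kt\,2^{-t}$.
Including the computation of $\cL$, the total failure probability is at most
$13mt\,2^{-t}\le13m\,2^{-t/2}<1/m$.

There are $O(\log m)$ rounds. Each draws $\tilde O(g+1)$ rows at a cost of
$\tilde O(N^2)$ per row, and runs a scan that costs $\tilde O(nm+m(g+1)^2)$ by
Lemma~\ref{lem:scan}. As $n$, $m$ and $g+1$ are at most $N$, the bound follows.
\end{proof}

\section{Runtime comparison}\label{sec:compare}

The three algorithms of~\cite{DNR} have the following guarantees, the last for
$g\ge1$.

\begin{center}
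\begin{tabular}{lll}
\toprule
Result in~\cite{DNR} & Running time & Failure probability\\
\midrule
Theorem 12 & $\tilde O(m^\omega)$ & $1/2$\\
Theorem 13 & $O(Nm^{\omega-1})$ & $\nu\log(nm)\,2^{-m^{0.1}}$\\
Theorems 20 and 21 & $\tilde O(N^2g+Nmg^2+mg^3)$ & $1-(1-m^{-2})/(4e)$\\
\bottomrule
\end{tabular}
\end{center}

Since $m\ge3$, the first row follows from Theorem~\ref{thm:main} and the third
from Theorem~\ref{thm:sensitive}. For the second row, apply
Theorem~\ref{thm:main} with $t=\lceil m^{0.1}\rceil$, and note that
$\nu+1\le\nu\log(nm)$ and $m\le N$. The running time is $O(m^\omega+m^{2.1})$.
The second row is proved in~\cite{DNR} for the currently known exponent, and
every known exponent exceeds $2.1$ (see~\cite{Li} for the recent bound $9/4$),
so the term $m^{2.1}$ is absorbed. Finally, for a complex without triangles,
Theorem~\ref{thm:main} gives the $O(m^\omega)$ bound of~\cite{Amaldi} for
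minimum cycle bases, and hence \cite[Theorem~7]{DNR}.

\section{Discussion}

In~\cite{Amaldi,DNR} the candidates are sparse because they are tight. This
requires consistent shortest paths, an algorithm that recognizes the tight
cycles among Horton's candidates, and a theorem that they contain an optimal
basis. Lemma~\ref{lem:list} replaces all three by one extremal argument and one
expectation. It applies to arbitrary shortest path trees, also in the presence
of ties and zero weights.

Lemma~\ref{lem:scan} in turn replaces the three selection procedures used
in~\cite{DNR}: the rank profile algorithm of~\cite{SY14,SY15}, with its
independence oracles and online matrix inversion; the binary search with support
vectors of~\cite{Amaldi}; and the binary search of \cite[Section~6]{DNR}. No
search is needed here, because a test matrix recognizes the next element of the
greedy basis as soon as the scan reaches it.

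\end{document}
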